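\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Cubical coordinates for quilted disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mau and Woodward that the
moduli space of stable quilted disks is CW-isomorphic to Stasheff's
multiplihedron. An explicit sum of ratios of distances trivializes the
map that forgets the last marking, and so identifies the moduli space
with a cube.
\end{abstract}

\maketitle

\section{Introduction}

Stasheff's {\em associahedra} $K_n$ and {\em multiplihedra} $J_n$
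parametrize the higher homotopies of $A_\infty$ spaces and of the maps
between them \cite{stasheff,stasheffbook}, see also Boardman and Vogt
\cite{bv} and Iwase and Mimura \cite{im}. In symplectic geometry $K_n$
occurs as the moduli space $\ol{M}_n$ of stable disks with boundary
markings $z_0,\ldots,z_n$, as in Fukaya and Oh \cite{fo}. Mau and
Woodward \cite{mw} found the corresponding model for $J_n$. They add to
the disk a circle tangent to the boundary at $z_0$, and compactify the
resulting space $M_{n,1}$ of {\em quilted disks} to a space
$\ol{M}_{n,1}$ of stable nodal ones. This paper contains an elementary
proof of their main theorem:

\begin{theorem}[{\cite[Theorem 1.1]{mw}}] \label{main}
The decomposition of $\ol{M}_{n,1}$ by combinatorial type is a
CW-structure, and the resulting CW-complex is isomorphic to $J_n$.
\end{theorem}

\noindent The proof in \cite{mw}, which is the only one known to us,
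builds charts modeled on affine toric varieties. It matches these with
the charts of a projective toric variety, using the weights of Forcey
\cite{forcey} and an induction over moves on trees, and then applies
the moment map to obtain a polytope. We replace all of these steps by
one formula. Put $z_0$ at infinity, so that a quilted disk becomes the
upper half-plane with boundary points $z_1<\dots<z_n$ and a horizontal
line of height $y$.

\begin{theorem} \label{cube}
The functions
$$ h_k=\frac{z_{k+1}-z_k}{z_{k+1}-z_k+y}
+\sum_{a=1}^{k-1}\frac{z_{k+1}-z_k}{z_{k+1}-z_a},
\qquad 1\le k\le n-1, $$
extend to a homeomorphism
$\ol{M}_{n,1}\to[0,1]\times[0,2]\times\dots\times[0,n-1]$, which maps
$M_{n,1}$ onto the interior.
\end{theorem}

\noindent The reason is that $h_k$ does not involve the markings after
$z_{k+1}$, and increases from $0$ to $k$ as $z_{k+1}$ travels along the
boundary from $z_k$ to $z_0$, even if the disk is nodal. The only
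analytic input is the intermediate value theorem. No charts are needed,
no result about the moduli spaces is assumed, and compactness is a
consequence. We do not treat the further results of \cite{mw} on toric
structure and complexification.

The closest earlier construction is combinatorial. Saneblidze and Umble
\cite{su} obtain $J_{n+1}$ by subdividing $J_n\times[0,1]$, and Pilaud
and Poliakova \cite{pp} describe such subdivisions of a cube by integer
coordinates that extend the bracket vectors of Huang and Tamari
\cite{ht}. Theorem \ref{cube} produces a subdivision of this kind from
the moduli space itself. Identifying the fiber of a forgetful morphism
with the underlying curve is a standard idea going back to Knudsen
\cite{knudsen}. Ratios of distances serve as coordinates in Sinha
\cite{sinha} and in \cite{mw}, and similar sums of ratios appear in the
scattering equation map of Arkani-Hamed, Bai, He and Yan \cite{abhy}
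for the associahedron. Our last step, extending a homeomorphism over
cones, is classical and is also the last step in \cite{mw}.

\section{Background on multiplihedra}

By a {\em tree} we mean a rooted ribbon tree whose semi-infinite edges
are the root and the leaves $1,\ldots,n$, in planar order. We draw the
root at the bottom. Each vertex $v$ then has one {\em output} edge below
it and $|v|\ge1$ {\em input} edges above it. A tree is {\em stable} if
$|v|\ge2$ for all $v$. For leaves $a\neq b$, let $a\wedge b$ be the
vertex where their paths to the root first meet.

\begin{definition}
A {\em stable colored tree} is a tree with a set of {\em colored}
vertices that meets each path from a leaf to the root exactly once, and
such that $|v|\ge2$ for every uncolored vertex $v$. We write $T'\le T$
if $T'$ is obtained by replacing each vertex $v$ of $T$ with a tree
having $|v|$ leaves, namely a stable colored tree if $v$ is colored and
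a stable tree otherwise.
\end{definition}

The complex $J_1$ is a point, and $J_n$ is the cone on the union of its
facets $J_{n-e+1}\times K_e$ and
$K_j\times J_{i_1}\times\dots\times J_{i_j}$, glued along faces that
carry the same tree; see \cite{im} and \cite[Section 2]{forcey}. Thus
$J_n$ has one closed cell for each stable colored tree $T$ with $n$
leaves. This cell is a product with a factor $J_{|v|}$ for each colored
vertex and $K_{|v|}$ for each uncolored one, and its faces are the cells
$T'\le T$. The complex is {\em regular}: its characteristic maps are
embeddings, and each closed cell is a union of cells. It is therefore
determined by its poset of cells, by the following standard fact.

\begin{lemma} \label{regular}
Finite regular CW-complexes with isomorphic posets of cells are
isomorphic.
\end{lemma}

\begin{proof}
Define the homeomorphism one cell at a time, in order of increasing
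dimension. The part already defined carries the boundary of the next
cell onto the boundary of the corresponding cell. Extend it radially.
\end{proof}

\noindent The proof uses only that each closed cell is a cone on the
union of its proper faces. For $J_n$ this holds by construction, since a
product of cones is a cone on its boundary. So we do not need to know
beforehand that $J_n$ is a polytope, or even a ball.

\section{Quilted disks}

We recall the definitions of \cite{mw}, viewing each disk as the closed
upper half-plane together with the point $\infty$.

\begin{definition}
Let $T$ be a stable colored tree. A {\em stable quilted disk} of
combinatorial type $T$ has a disk component for each vertex $v$ of $T$.
This component carries
\begin{enumerate}
\item a special point $\infty$ for the output of $v$, and distinct
special points on $\R$, in increasing order, for the inputs of $v$;
\item if $v$ is colored, a {\em seam} $\{\operatorname{Im} z=y^v\}$ with
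$0<y^v<\infty$, in which case the component is called {\em quilted}.
\end{enumerate}
The finite edges of $T$ give the nodes, the root gives the marking
$z_0$, and the leaves give $z_1,\ldots,z_n$. An {\em isomorphism} acts
on each component by a map $z\mapsto\alpha z+\beta$ with $\alpha>0$,
$\beta\in\R$.
\end{definition}

Write $M_{n,1,T}$ for the set of isomorphism classes of type $T$, and
$\ol{M}_{n,1}$ for the union over all $T$ with $n$ leaves. The disks
with one component are called {\em smooth} and form $M_{n,1}$. Stable
trees without colors give in the same way the spaces
$M_n\subset\ol{M}_n$ of unquilted disks. Both $\ol{M}_{1,1}$ and
$\ol{M}_2$ are points.

For an uncolored vertex $v$ of a colored tree, set $y^v=0$ if there are
colored vertices above $v$, and $y^v=\infty$ if there is one below $v$.
Let $z_a^v$ be the special point of the component $v$ that leads to the
marking $z_a$. To evaluate an expression {\em on $v$} means to
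substitute $z_a^v$ for $z_a$ and $y^v$ for $y$.

\begin{definition} \label{topology}
The {\em cross-ratios} of a stable quilted disk are
\begin{align*}
\rho_{abcd}&=\frac{(z_b-z_c)(z_d-z_a)}{(z_a-z_b)(z_c-z_d)}
\in[-\infty,0], && 0\le a<b<c<d\le n,\\
\rho_{bc}&=\frac{y}{z_c-z_b}\in[0,\infty], && 1\le b<c\le n.
\end{align*}
Here $\rho_{bc}$ is evaluated on $b\wedge c$, and $\rho_{abcd}$ on any
component where no three of the four points coincide. (If there are
several such components, they all give $0$ or all give $-\infty$.) The
topology of $\ol{M}_{n,1}$ is the coarsest one for which all
cross-ratios are continuous. That of $\ol{M}_n$ is defined by the
$\rho_{abcd}$ alone.
\end{definition}

\section{Ratios of distances}

For positive indices in increasing order, define
$$ r_{abc}=\frac{z_c-z_b}{z_b-z_a}\ \text{ on } a\wedge c,
\qquad r_{*bc}=\frac{z_c-z_b}{y}\ \text{ on } b\wedge c. $$
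The symbol $*$ is an extra index standing for the seam. These functions
take values in $[0,\infty]$, and are continuous because
$r_{abc}=-1/\rho_{0abc}$ and $r_{*bc}=1/\rho_{bc}$. The following
relations involve only sums and reciprocals in $[0,\infty]$ and products
in $[1,\infty]$. All three operations are everywhere defined and
continuous.

\begin{lemma} \label{relations}
For positive indices in increasing order, every stable quilted disk
satisfies
\begin{align}
r_{*bd}&=r_{*bc}+r_{*cd}, \label{one}\\
1+r_{abd}&=(1+r_{abc})(1+r_{acd}), \label{two}\\
1-\rho_{abcd}&=(1+r_{abc})(1+1/r_{bcd}). \label{three}
\end{align}
The last two relations also hold on $\ol{M}_n$.
\end{lemma}

\begin{proof}
When all terms are evaluated on one component, each relation is an
identity of fractions; for instance, both sides of \eqref{three} equal
$(z_c-z_a)(z_d-z_b)/\big((z_b-z_a)(z_d-z_c)\big)$. We check the other
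cases.

For \eqref{one} let $v=b\wedge d$. If $y^v=0$ then both sides are
infinite, since $v$ equals $b\wedge c$ or $c\wedge d$. If $y^v>0$ then
$y=\infty$ strictly above $v$. A term evaluated there is $0$, which is
also its value on $v$, so all terms may be evaluated on $v$.

For \eqref{two} and \eqref{three} let $v=a\wedge d$, so that
$z_a^v\le z_b^v\le z_c^v\le z_d^v$ and $z_a^v<z_d^v$. All terms may be
evaluated on $v$ unless $z_a^v=z_c^v$ or $z_b^v=z_d^v$. If
$z_a^v=z_c^v$, then $r_{abd}=r_{acd}=r_{bcd}=\infty$, and evaluation on
$a\wedge c$, where $z_d=\infty$, gives $\rho_{abcd}=-r_{abc}$. Both
relations follow. If $z_b^v=z_d^v$, then the terms of \eqref{two} are
still evaluated on $v$. Moreover $r_{abc}=0$, and evaluation on
$b\wedge d$, where $z_a=\infty$, gives $\rho_{abcd}=-1/r_{bcd}$. This
proves \eqref{three}.
\end{proof}

\section{The forgetful morphism}

In this section we prove Theorem \ref{cube}. Given
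$S'\in\ol{M}_{n+1,1}$, let $u=n\wedge(n+1)$. The branch of $S'$ that
leads from $u$ to $z_{n+1}$ contains no other marking. By stability, it
is a single quilted disk with one input if $y^u=0$, and is just the
marking $z_{n+1}$ otherwise. In neither case does it have moduli. Remove
this branch. If $u$ is unquilted and is left with one input, remove $u$
as well and join its two remaining edges. The result is a stable quilted
disk $\pi(S')$, and
$$ \pi:\ol{M}_{n+1,1}\to\ol{M}_{n,1} $$
is the {\em forgetful morphism}. Any cross-ratio with indices at most
$n$ can be evaluated on a component where three of $z_0,\ldots,z_n$ are
distinct, and such a component survives. Hence $\pi$ preserves these
cross-ratios, and in particular is continuous.

Let $A=\{*,1,\ldots,n-1\}$, and let $\sigma:[0,\infty]\to[0,1]$ be the
increasing homeomorphism $\sigma(t)=t/(1+t)$. Define continuous
functions on $\ol{M}_{n+1,1}$ by
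$$ t_a=r_{a,n,n+1}\quad(a\in A),\qquad h=\sum_{a\in A}\sigma(t_a). $$
On smooth disks, $h$ is the function $h_n$ of Theorem \ref{cube}.

\begin{proposition} \label{product}
The map $(\pi,h):\ol{M}_{n+1,1}\to\ol{M}_{n,1}\times[0,|A|]$ is a
homeomorphism. It takes $M_{n+1,1}$ onto $M_{n,1}\times(0,|A|)$.
\end{proposition}

\begin{proof}
First we show that the map is bijective. Fix $S\in\ol{M}_{n,1}$, and let
$$ e_0,\ v_1,\ e_1,\ \ldots,\ v_m,\ e_m $$
be the edges and vertices on the path from the leaf $n$ to the root.
According as $u$ survives or not, a point of $\pi^{-1}(S)$ is one of the
following, and all of them occur:
\begin{enumerate}
\item the disk $S_{j,\delta}$, for $1\le j\le m$ and $0<\delta<\infty$,
in which $u=v_j$ and the new branch is attached at $z_n^{v_j}+\delta$;
\item the disk $S_j$, for $0\le j\le m$, in which $u$ is an unquilted
component with two inputs inserted into $e_j$, and the new branch is
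attached at its second input.
\end{enumerate}
Assign to each $a\in A$ a level $j(a)\in\{1,\ldots,m\}$ and a length
$\ell_a\in(0,\infty)$ as follows. For $a\neq*$, let $v_{j(a)}=a\wedge n$
and let $\ell_a=z_n-z_a$ on that component. Let $v_{j(*)}$ be the
quilted component on the path, and $\ell_*$ the height of its seam.
Every level occurs, because by stability each $v_j$ is quilted or has an
input not leading to $z_n$.

If $v_{j(a)}$ lies strictly above $u$, then $t_a$ is evaluated on $u$,
where its denominator $z_n-z_a$ or $y$ vanishes. If $v_{j(a)}$ lies
strictly below $u$, then $t_a=0$: for $a\ne*$ it is evaluated on
$v_{j(a)}$, where $z_{n+1}=z_n$, and for $a=*$ we have $y^u=\infty$.
Hence
\begin{equation} \label{fiber}
t_a(S_{j,\delta})=\begin{cases}
\infty, & j(a)<j,\\ \delta/\ell_a, & j(a)=j,\\ 0, & j(a)>j,
\end{cases}
\qquad\quad
t_a(S_j)=\begin{cases}
\infty, & j(a)\le j,\\ 0, & j(a)>j.
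\end{cases}
\end{equation}
Let $N_j$ be the number of $a\in A$ with $j(a)\le j$, so that
$0=N_0<N_1<\dots<N_m=|A|$. Then
\begin{equation} \label{height}
h(S_j)=N_j,\qquad
h(S_{j,\delta})=N_{j-1}+\sum_{j(a)=j}\frac{\delta}{\delta+\ell_a}.
\end{equation}
The last expression is continuous and strictly increasing in $\delta$,
with limits $N_{j-1}$ and $N_j$. So $h$ maps $\pi^{-1}(S)$ bijectively
onto $[0,|A|]$. The smooth disks are exactly the $S_{1,\delta}$ with $S$
smooth, and then $m=1$; this gives the second assertion.

It remains to show that the inverse is continuous. We use the bijection
to regard the cross-ratios as functions on
$\ol{M}_{n,1}\times[0,|A|]$, and must show that they are continuous
there. This is clear for those with indices at most $n$. By \eqref{one}
and \eqref{two} with $(c,d)=(n,n+1)$, followed by \eqref{three}, the
others are continuous functions of these and of the $t_a$. So it
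suffices to treat $t_a$.

Fix $a\in A$ and $0<s<\infty$. By \eqref{fiber} and \eqref{height}, on
the fiber over $S$ the function $t_a$ is non-decreasing in $h$, and it
equals $s$ only at $S_{j(a),s\ell_a}$. At that point $t_b=s\,q_{ab}(S)$
for all $b\in A$, where $q_{ab}$ is $\infty$, $\ell_a/\ell_b$ or $0$
according as $j(b)$ is less than, equal to or greater than $j(a)$. The
$q_{ab}$ are continuous on $\ol{M}_{n,1}$, because $q_{aa}=1$,
$q_{ba}=1/q_{ab}$, and evaluation on $a\wedge n$ gives
$$ q_{a*}=r_{*an}\quad(1\le a<n),\qquad
q_{ab}=1+1/r_{abn}\quad(1\le a<b<n). $$
Thus $g=\sum_{b\in A}\sigma(s\,q_{ab})$ is continuous on $\ol{M}_{n,1}$,
and the sets
$$ \{t_a<s\}=\{(S,h): h<g(S)\},\qquad \{t_a>s\}=\{(S,h): h>g(S)\} $$
are open. Since $s$ was arbitrary, $t_a$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Start from the point $\ol{M}_{1,1}=M_{1,1}$ and apply Proposition
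\ref{product} $n-1$ times.
\end{proof}

\begin{remark} \label{unquilted}
Omit the seams and the index $*$, so that $A=\{1,\ldots,n-1\}$ with
$n\ge2$ and the new branch is always just a marking. The same proof
gives $\ol{M}_{n+1}\cong\ol{M}_n\times[0,n-1]$. Hence $\ol{M}_n$ is
homeomorphic to a cube of dimension $n-2$, with interior $M_n$.
\end{remark}

\begin{example}
The integers $N_j$ depend only on the combinatorial type of $S$. By
\eqref{height} and induction, each $M_{n,1,T}$ is therefore mapped onto
a product of integer points and open intervals with integer ends. For
$n=3$ one obtains the hexagon in Figure \ref{hexagon}, where $f$ stands
for a quilted component.
\end{example}

\begin{figure}[ht]
\setlength{\unitlength}{1pt}
\begin{picture}(280,120)(0,-15)
\put(115,0){\line(1,0){50}}
\put(115,100){\line(1,0){50}}
\put(115,0){\line(0,1){100}}
\put(165,0){\line(0,1){100}}
\multiput(115,0)(0,50){3}{\circle*{4}}
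\multiput(165,0)(0,50){3}{\circle*{4}}
\put(108,0){\makebox(0,0)[r]{$f(x_1(x_2x_3))$}}
\put(108,50){\makebox(0,0)[r]{$f((x_1x_2)x_3)$}}
\put(108,100){\makebox(0,0)[r]{$f(x_1x_2)f(x_3)$}}
\put(172,0){\makebox(0,0)[l]{$f(x_1)f(x_2x_3)$}}
\put(172,50){\makebox(0,0)[l]{$f(x_1)(f(x_2)f(x_3))$}}
\put(172,100){\makebox(0,0)[l]{$(f(x_1)f(x_2))f(x_3)$}}
\end{picture}
\caption{$\ol{M}_{3,1}$ as the rectangle $[0,1]\times[0,2]$.}
\label{hexagon}
\end{figure}

\section{Cell structure}

Let $T$ be a stable colored tree with $n$ leaves, and put
$$ B_T=\prod_{v\text{ colored}}\ol{M}_{|v|,1}\times
\prod_{v\text{ uncolored}}\ol{M}_{|v|}. $$
By Theorem \ref{cube} and Remark \ref{unquilted}, $B_T$ is a cube whose
interior consists of the tuples of smooth disks. Since
$\sum_v(|v|-1)=n-1$, its dimension is $n-1$ minus the number of
uncolored vertices. Joining the members of a tuple $(S_v)$ by nodes
along the finite edges of $T$ defines a map
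$\gamma_T:B_T\to\ol{M}_{n,1}$.

\begin{proposition} \label{cells}
The map $\gamma_T$ is an embedding. It takes the interior of $B_T$ onto
$M_{n,1,T}$ and the boundary onto $\bigcup_{T'<T}M_{n,1,T'}$.
\end{proposition}

\begin{proof}
The images are as stated by the definition of the order on trees.

An edge of a stable colored tree is determined by the set of leaves
above it, together with whether a colored vertex lies above it. Indeed,
two edges with the same leaves are separated by vertices with one input,
and these are colored. These data do not change for the edges of $T$
when its vertices are replaced by trees. So the nodes created by
$\gamma_T$ can be recognized in the resulting disk, and cutting at them
recovers the $S_v$. Thus $\gamma_T$ is injective.

By \eqref{three}, continuity need only be checked on the functions
$r_{abc}$ and $r_{*ac}$. Let $v=a\wedge c$ in $T$, and let $a',b',c'$ be
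the inputs of $v$ leading to $a,b,c$. The component $a\wedge c$ of the
joined disk is the component $a'\wedge c'$ of $S_v$. Hence
$r_{abc}\circ\gamma_T$ equals $r_{a'b'c'}(S_v)$ if $a',b',c'$ are
distinct, and is constant otherwise. Likewise $r_{*ac}\circ\gamma_T$
equals $r_{*a'c'}(S_v)$ if $v$ is colored, and is constant otherwise. So
$\gamma_T$ is continuous. It is an embedding because $B_T$ is compact
and, by Theorem \ref{cube}, $\ol{M}_{n,1}$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finitely many sets $M_{n,1,T}$ partition the Hausdorff space
$\ol{M}_{n,1}$. If $T'<T$ then $T'$ has more uncolored vertices than
$T$, so $\dim B_{T'}<\dim B_T$. By Proposition \ref{cells}, the
$\gamma_T$ are therefore the characteristic maps of a regular
CW-structure with open cells $M_{n,1,T}$, and the cell $T'$ lies in the
closure of the cell $T$ exactly when $T'\le T$. This is the poset of
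cells of $J_n$, so Lemma \ref{regular} gives the isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhy}
N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan.
\newblock Scattering forms and the positive geometry of kinematics,
color and the worldsheet.
\newblock arXiv:1711.09102.

\bibitem{bv}
J.~M. Boardman and R.~M. Vogt.
\newblock {\em Homotopy invariant algebraic structures on topological
spaces}.
\newblock Lecture Notes in Math. 347. Springer, 1973.

\bibitem{forcey}
S.~Forcey.
\newblock Convex hull realizations of the multiplihedra.
\newblock {\em Topology Appl.}, 156:326--347, 2008. arXiv:0706.3226.

\bibitem{fo}
K.~Fukaya and Y.-G. Oh.
\newblock Zero-loop open strings in the cotangent bundle and Morse
homotopy.
\newblock {\em Asian J. Math.}, 1:96--180, 1997.

\bibitem{ht}
S.~Huang and D.~Tamari.
\newblock Problems of associativity: a simple proof for the lattice
property of systems ordered by a semi-associative law.
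\newblock {\em J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem{im}
N.~Iwase and M.~Mimura.
\newblock Higher homotopy associativity.
\newblock In {\em Algebraic topology (Arcata, CA, 1986)}, Lecture Notes
in Math. 1370, pages 193--220. Springer, 1989.

\bibitem{knudsen}
F.~F. Knudsen.
\newblock The projectivity of the moduli space of stable curves, II.
\newblock {\em Math. Scand.}, 52:161--199, 1983.

\bibitem{mw}
S.~Mau and C.~Woodward.
\newblock Geometric realizations of the multiplihedron.
\newblock arXiv:0802.2120.

\bibitem{pp}
V.~Pilaud and D.~Poliakova.
\newblock Hochschild polytopes.
\newblock arXiv:2307.05940.

\bibitem{su}
S.~Saneblidze and R.~Umble.
\newblock Diagonals on the permutahedra, multiplihedra and associahedra.
\newblock {\em Homology Homotopy Appl.}, 6:363--411, 2004.
arXiv:math/0209109.

\bibitem{sinha}
D.~Sinha.
\newblock Manifold-theoretic compactifications of configuration spaces.
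\newblock {\em Selecta Math.}, 10:391--428, 2004. arXiv:math/0306385.

\bibitem{stasheff}
J.~Stasheff.
\newblock Homotopy associativity of $H$-spaces. I, II.
\newblock {\em Trans. Amer. Math. Soc.}, 108:275--312, 1963.

\bibitem{stasheffbook}
J.~Stasheff.
\newblock {\em $H$-spaces from a homotopy point of view}.
\newblock Lecture Notes in Math. 161. Springer, 1970.

\end{thebibliography}

\end{document}
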